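\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm}\ }

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\dis}{\mathrel{\scriptstyle\triangle}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\let\phi=\varphi

\begin{document}
\title{On surjections that preserve complementarity of subspaces in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ and $V'$ be vector spaces of dimension $\aleph_0$ over arbitrary
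division rings, and let $\cG$ and $\cG'$ consist of their subspaces of
infinite dimension and codimension. We show that every surjection
$\cG\to\cG'$ which takes complementary pairs to complementary pairs is
induced by a semilinear bijection. This answers, in dimension $\aleph_0$,
a question of Blunck and Havlicek. The same conclusion holds for
surjections which take non-complementary pairs to non-complementary
pairs, although this is false in finite dimension.
\end{abstract}

\section{Introduction}

A semilinear bijection takes complementary subspaces to complementary
subspaces. We are going to prove a converse. For a vector space $V$ let
$\cG$ be the set of subspaces which are isomorphic to their complements,
and write $X\dis Y$ if $V=X\oplus Y$. This relation defines the
\emph{distant graph} on $\cG$. A second space $V'$ gives rise to $\cG'$.

\textsc{A.~Blunck} and \textsc{H.~Havlicek} \cite{BH} determined the
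isomorphisms of distant graphs in finite dimension and left two
questions. The first one concerns the isomorphisms in infinite dimension.
It was settled by \textsc{L.~Plevnik} \cite{Plevnik}: they are induced by
semilinear bijections. The second one asks whether, for $\dim V\geq4$, a
bijection $\phi:\cG\to\cG'$ with
\begin{equation}\label{eq:one}
 X\dis Y\ \Rightarrow\ \phi(X)\dis\phi(Y)
\end{equation}
has to be an isomorphism. As noted in \cite{BH}, this is so for
$\dim V=\dim V'=4$.

We give an affirmative answer for $\dim V=\dim V'=\aleph_0$. The ground
division rings may have any cardinality, so real and complex spaces are
included. Injectivity of $\phi$ is not needed, and $\phi$ need not even be
single-valued: every relation between $\cG$ and $\cG'$ which involves all
elements of both sets and satisfies the analogue of (\ref{eq:one}) comes
from a semilinear bijection (Theorem \ref{thm:main}). Hence either
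implication in the definition of an isomorphism suffices for a surjection
(Corollary \ref{cor:main}). We do not settle the case of uncountable
dimension.

The approach of \cite{BH} and \cite{Plevnik} starts from a description of
adjacency which refers to both complementary and non-complementary pairs,
so it is not available under (\ref{eq:one}). We use instead that a family
of subspaces with a common complement goes over to a family with a common
complement. For pairs this yields a weak form of monotonicity, and for
sequences a weak form of continuity (Section \ref{se:null}). In Section
\ref{se:approx} we deduce that $X$ can be estimated from the
finite-dimensional subspaces of $\phi(X)$. These estimates produce a
morphism of projective spaces, and so a semilinear map which induces
$\phi$ up to finite-dimensional errors (Theorem \ref{thm:almost}). The
errors are removed in Section \ref{se:main}.

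\section{Preliminaries}

\para\label{para:notation}
From now on $V$ and $V'$ are left vector spaces of dimension $\aleph_0$
over division rings $K$ and $K'$. Thus $\cG$ and $\cG'$ consist of the
subspaces of infinite dimension and codimension. We fix a basis
$e_1,e_2,\ldots$ of $V$, put $V_n:=\langle e_1,\ldots,e_n\rangle$, and
define $V'_n$ likewise. A subspace is \emph{small} if its dimension is
finite, and \emph{cofinite} if its codimension is finite.

Inclusion of subspaces is denoted by $\leq$. We write $A\preceq B$ if
$A\cap B$ has finite codimension in $A$. If $A\preceq B$, then we write
$A\approx B$ or $A\prec B$ according as $B\preceq A$ holds or not. We call
$A,B$ \emph{comparable} if $A\preceq B$ or $B\preceq A$. The intersection
and the sum of two comparable elements of $\cG$ belong to $\cG$. If
$A\prec B$, then every complement of $A$ meets $B$ in a subspace of
infinite dimension. For $A\approx B$ the index
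\[
 [A:B]:=\dim(A/(A\cap B))-\dim(B/(A\cap B))
\]
is defined, and $[A:C]=[A:B]+[B:C]$ whenever $A\approx B\approx C$.

\para
A group is not a finite union of cosets of subgroups of infinite index
(\textsc{B.~H.~Neumann} \cite{Neumann}). So, if $T\not\preceq S_i$ for
$i=1,\ldots,r$, then every coset $e+T$ contains a vector outside
$S_1,\ldots,S_r$. All our choices of vectors outside finitely many
subspaces rest on this fact. To \emph{add} a vector $z$ to a subspace $W$
means to replace $W$ by $W+Kz$. If $z\notin W+S$, this does not change
$W\cap S$.

\begin{lem}\label{lem:comp}
Let $W\leq V$ be small.
\begin{enumerate}
\item If $Z_1,\ldots,Z_r\in\cG$ are pairwise incomparable, $r\geq1$, then
there is a $B\in\cG$ with $W\leq B$, $B+Z_i=V$, and $B\cap Z_i=W\cap Z_i$
for all $i$.
\item Let $T\in\cG$, let $M$ be small, $W\cap T=W\cap M=0$, and let
$\cS\subset\cG$ be finite. Then $T$ has a complement $Z\geq W$ with
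$Z\cap M=0$ which is incomparable with all elements of $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Run through all pairs $(j,i)$. If $e_j\notin W+Z_i$, add to $W$ a
vector of $e_j+Z_i$ outside all $W+Z_h$, $h\neq i$. Let $B$ be the union
of the resulting chain.

(b) We enlarge $W$ and $M$, keeping $W\cap T=W\cap M=0$. In step $j$, if
$e_j\notin W+T$, add to $W$ a vector of $e_j+T$ outside $W+M$. In any
case, for each $S\in\cS$, add to $W$ a vector outside $W+T$, $W+M$, $W+S$,
and then add to $M$ a vector of $S$ outside $W+M$. Let $Z$ be the union of
the subspaces $W$.
\end{proof}

\para
By a \emph{correspondence} we mean a set $\cR\subset\cG\times\cG'$ which
projects onto both factors and satisfies
\begin{equation}\label{eq:corr}
 (X,X'),\,(Y,Y')\in\cR\ \mbox{ and }\ X\dis Y\quad\Rightarrow\quad X'\dis Y'.
\end{equation}
One correspondence $\cR$ is fixed throughout. The notation $X\in\cR$ stands
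for a chosen pair $(X,X')\in\cR$. In choosing such a pair we may prescribe
either $X\in\cG$ or $X'\in\cG'$, but we have no control over the other
entry.

\para\label{para:ftpg}
We need the fundamental theorem of projective geometry in the following
form \cite{FF,Faure}. Let $\lambda$ map the points (one-dimensional
subspaces) of a $K$-space $U$ to points of a $K'$-space $U'$. Suppose that
$P\leq P_1+P_2$ implies $\lambda(P)\leq\lambda(P_1)+\lambda(P_2)$, also when
$\lambda(P_1)=\lambda(P_2)$, and that the image of $\lambda$ spans a space
of dimension at least $3$. Then $\lambda(Kz)=K'l(z)$ for an injective map
$l:U\to U'$ which is semilinear with respect to a (not necessarily
surjective) homomorphism $K\to K'$.

\para
The prototype of all results of this kind is the theorem of
\textsc{W.-L.~Chow} \cite{Chow} on adjacency preserving bijections of
finite-dimensional Grassmannians. A version in one direction is due to
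\textsc{W.-l.~Huang} \cite{Huang}. Maps which preserve complementarity in
both directions are treated in \cite{BH,HH,Plevnik} and, for closed
subspaces of a Hilbert space, in \cite{PS}. The existence of pairs without
a common complement in infinite dimension is recorded in \cite{BHconn}.
The idea of using Baire category to approximate a map which behaves well
only up to finite errors is familiar from the study of the Boolean algebra
$\mathcal P(\mathbb N)/\mathrm{fin}$; cf.\ \cite{Vel}. Our proofs do not use
the results mentioned in this paragraph.

\section{Monotonicity and continuity}\label{se:null}

\begin{lem}\label{lem:order}
Either $A'\prec B'$ implies $A\prec B$ for all $A,B\in\cR$, or it implies
$B\prec A$ for all $A,B\in\cR$.
\end{lem}

\begin{proof}
Let $A'\prec B'$. Then $A',B'$ have no common complement. By
(\ref{eq:corr}) neither have $A,B$, so they are comparable by Lemma
\ref{lem:comp} (a).

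Take any $Z\in\cR$ with $Z\dis A$. Then $B'\cap Z'\in\cG'$. Take any
$C\in\cR$ with $C'\preceq B'\cap Z'$. We have $C'\prec B'$ and
$C'\prec Z'$, so $C$ is comparable with $B$ and with $Z$. If $A\preceq B$,
then $B+Z$ is cofinite, which forces $C\prec B$ and $C\prec Z$. If
$B\preceq A$, then $B\cap Z$ is small, which forces $B\prec C$ and
$Z\prec C$. In particular $A\not\approx B$. Putting $s(A,B):=1$ for
$A\prec B$ and $s(A,B):=-1$ for $B\prec A$, we obtain
\begin{equation}\label{eq:sign}
 s(C,Z)=s(C,B)=s(A,B).
\end{equation}

Now fix $Z\in\cR$ and choose $A\dis Z$. If $C_1,C_2\in\cR$ satisfy
$C'_1+C'_2\prec Z'$, then (\ref{eq:sign}), with $B':=A'+C'_1+C'_2$, gives
$s(C_1,Z)=s(C_2,Z)$. For arbitrary $C'_1,C'_2\prec Z'$ there is a
$C_3\in\cR$ with $C'_3\leq C'_1$ and $C'_2+C'_3\prec Z'$: take
$C'_3=C'_1\cap C'_2$ if this is not small, and take $C'_3$ of infinite
codimension in $C'_1$ otherwise. Hence $s(C,Z)=:s(Z)$ does not depend on
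$C$.

By (\ref{eq:sign}), all $Z\in\cR$ which are complementary to a given $A$
have the same value $s(Z)$. So incomparable elements have the same value,
by Lemma \ref{lem:comp} (a). Any two elements are incomparable with a
third one, whence $s$ is constant.
\end{proof}

\para
Let a $\sigma$-ideal of subsets of $\cR$ be given. Its members are called
\emph{null}, and ``almost all'' has the usual meaning. For $\cA\subset\cR$
and small $F'\leq V'$ put
\[
 \cA[F']:=\{T\in\cA\mid F'\leq T'\}.
\]
We say that $\cA$ \emph{reaches} a subspace $Y'\leq V'$ if $\cA[F']$ is
non-null for every small $F'\leq Y'$. The ideal is \emph{admissible} if the
following conditions hold:
\begin{itemize}
\item[(I1)] $\cR$ is not null.
\item[(I2)] For each $C\in\cG$, almost all $T\in\cR$ satisfy
$\dim(T\cap C)=\infty$ and $C\not\preceq T$.
\item[(I3)] Every non-null set reaches a cofinite subspace.
\end{itemize}
By (I2), applied to $C$ and to a complement of $C$, almost all $T$ are
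incomparable with $C$. By (I3), if $\cA[F']$ is not null, then $\cA$ reaches
a cofinite subspace containing $F'$.

\para
Here is a first admissible ideal. The \emph{intervals}
\[
 [F',H']:=\{T'\mid F'\leq T'\leq H'\},
\]
where $F'$ is small and $H'\geq F'$ is cofinite, form a base of a topology
on the set of all subspaces of $V'$. A decreasing sequence of intervals
$[F'_s,H'_s]$ has the common element $\bigcup_sF'_s$. So no interval is
meagre. Let $\cM$ consist of all $\cA\subset\cR$ for which
$\{T'\mid T\in\cA\}$ is meagre.

\begin{lem}
The ideal $\cM$ is admissible.
\end{lem}

\begin{proof}
Let $C\in\cR$ and $r\in\mathbb N$. Every interval has a subinterval on which
$\dim(T'\cap C')\geq r$ and $\dim(V'/(T'+C'))\geq r$. So both dimensions
are infinite outside a meagre set. In particular $\cG'$ is comeagre, which
gives (I1). If both dimensions are infinite for $T\in\cR$, choose
$A,B\in\cR$ with $A'\prec T'\cap C'$ and $T'+C'\prec B'$. In either case of
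Lemma \ref{lem:order} it follows that $T\cap C$ is not small and $T+C$ is
not cofinite. Applying this to $C$ and to a complement of $C$ gives (I2).

By the Banach category theorem \cite[Chapter 16]{Oxtoby}, a non-meagre set
is non-meagre in every subinterval of some interval $[F',H']$. This
applies to $[F'+F'',H']$ for every small $F''\leq H'$, whence (I3).
\end{proof}

For a set $c$ of pairs $(x,k)\in V\times\mathbb N$ put
\[
 \cR(c):=\{T\in\cR\mid x\notin T+V_k\mbox{ for all }(x,k)\in c\}.
\]
The next lemma is our substitute for continuity. Roughly speaking, if $T'$
approaches a subspace which exceeds $X'$, then $T$ cannot omit more and
more of $X$.

\begin{lem}\label{lem:cont}
Fix an admissible ideal. Let $X\in\cR$, and let $Y'\leq V'$ meet every
complement of $X'$ non-trivially. Suppose that $k_i\to\infty$ and
$x_i\in X+V_{k_i}$, and put $c_n:=\{(x_i,k_i)\mid i\leq n\}$. Then some
$\cR(c_n)$ does not reach $Y'$.
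\end{lem}

\begin{proof}
Assume the contrary. Then $x_i\notin V_{k_i}$. After changing $x_i$ modulo
$V_{k_i}$ and passing to a subsequence, we have $x_i\in X\cap V_{k_{i+1}}$.
The $x_i$ span an element $E\in\cG$. Put $T_0:=X$. By (I2) we can choose
$T_n\in\cR(c_n)[Y'\cap V'_n]$, $n\geq1$, such that $T_0,T_1,\ldots$ are
pairwise incomparable and no $T_n\cap E$ is small.

Let ``most $n$'' refer to a free ultrafilter on $\mathbb N$. For small
$W\leq V$ consider the subspace
\[
 \overline W:=\{v\in V\mid v\in T_n+W\mbox{ for most }n\}.
\]
If $W\leq V_{k_r}$, then
$\overline W\cap E\leq\langle x_1,\ldots,x_{r-1}\rangle$, because
$x_j\notin T_n+V_{k_j}$ for $n\geq j$. Hence
$T_j\not\preceq\overline W$ for all $j\geq0$.

Starting with $W=0$ and $I=\{0\}$, we enlarge a small subspace $W$ and a
finite set $I$ such that $W\cap T_n=0$ holds for all $n\in I$ and also for
most $n$. A new index can be put into $I$ at any time. If $j\in I$ and
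$e_h\notin W+T_j$, then we may add to $W$ a vector of $e_h+T_j$ outside
$\overline W$ and outside all $W+T_i$, $i\in I\setminus\{j\}$. Countably
many such steps produce a common complement $Z$ of $X$ and of infinitely
many $T_n$. By (\ref{eq:corr}), $Z'\dis X'$ and $Z'\cap Y'\cap V'_n=0$ for
infinitely many $n$. So $Z'\cap Y'=0$, a contradiction.
\end{proof}

\section{Approximation by small subspaces}\label{se:approx}

\para
Given an admissible ideal and a set $\cA\subset\cR$, let $\Lambda_k(Y')$ be
the set of all $v\in V$ for which there is a small $F'\leq Y'$ with
\[
 v\in T+V_k\quad\mbox{for almost all }T\in\cA[F'].
\]
Thus $v\notin\Lambda_k(Y')$ means that $\cA\cap\cR(\{(v,k)\})$ reaches $Y'$.
Clearly, $\Lambda_k(Y')$ is a subspace containing $V_k$, and it increases
with $k$ and with $Y'$.

\begin{prop}\label{prop:approx}
For every admissible ideal there are a set $\cA\subset\cR$ and an interval
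$[F'_0,H'_0]$ such that $\cA$ reaches $H'_0$ and the following holds: If
$X\in\cR$ and $X'\prec Y'\in[F'_0,H'_0]$, then $X\leq\Lambda_k(Y')$ for
some $k$.
\end{prop}

\begin{proof}
Assume the contrary. The set $\cR$ reaches a cofinite subspace, which we
write as $H'\oplus K'v'$ with $v'\neq0$. Starting with $[0,H']$, we
construct a decreasing sequence of intervals. Along the way we \emph{list}
certain pairs $(x,k)$ and \emph{forbid} certain meagre sets of subspaces.
The set of subspaces outside $\cG'$ is forbidden from the outset. Every
other step is used to avoid one of the countably many nowhere dense sets
which make up the forbidden sets. The remaining steps treat all tasks
$(c,r)$, where $c$ is a finite set of listed pairs and $r\in\mathbb N$.

Let $[F',H']$ be the current interval when $(c,r)$ is treated. If $\cR(c)$
does not reach $H'+K'v'$, enlarge $F'$ within $H'$ until
$\cR(c)[F'+K'v']$ is null.

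Otherwise the last assertion of the proposition fails for $\cR(c)$ and
$[F'+K'v',H'+K'v']$. So there are $X_*\in\cR$ and $U'\in[F',H']$ with
$X'_*\prec U'$, and vectors $x_k\in X_*$, such that
\[
 \cA_k:=\cR(c\cup\{(x_k,k)\})
\]
reaches $U'+K'v'$ for every $k$. We apply Lemma \ref{lem:cont} to $X_*$,
$U'$, and the ideal $\cM$. It gives a set
$c_*=\{(x_k,k)\mid r\leq k\leq n\}$ and a small $F'_1$ with
$F'\leq F'_1\leq U'$ and $\cR(c_*)[F'_1]\in\cM$. List the pairs of $c_*$
and forbid $\{T'\mid T\in\cR(c_*)[F'_1]\}$. By (I3), each of
$\cA_r,\ldots,\cA_n$ reaches a cofinite subspace containing $F'_1+K'v'$.
Let $H'_1$ be the intersection of $H'$ with these subspaces, and continue
with $[F'_1,H'_1]$.

Finally, take $X\in\cR$ such that $X'$ lies in all our intervals, and put
$Y':=X'\oplus K'v'$. Suppose that $c$ is a finite set of listed pairs and
that $\cR(c)$ reaches $Y'$. Then, for each $r$, the second case occurred at
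the task $(c,r)$. As $X'$ contains $F'_1$ and is not forbidden, we have
$X\notin\cR(c_*)$. So there is a listed pair $(x,k)$ with $k\geq r$ and
$x\in X+V_k$ such that $\cR(c\cup\{(x,k)\})$ reaches $Y'$. We may iterate
this, starting with $c=\emptyset$ and letting $r\to\infty$. Since $Y'$ meets
every complement of $X'$, this contradicts Lemma \ref{lem:cont}.
\end{proof}

\para\label{para:L}
Fix $\cA$, $F'_0$, $H'_0$ as in Proposition \ref{prop:approx}. If
$F'\leq H'_0$ is small, then so is $\Lambda_k(F')$. For otherwise it
contains some $C\in\cG$. As $C$ has a countable basis, we get $C\leq T+V_k$
for almost all $T$ in the non-null set $\cA[F']$, against (I2).

Furthermore, for small $F'$ and all $k,m$ there is a cofinite $H'$ with
\begin{equation}\label{eq:reg}
 \Lambda_k(F'+H')\cap V_m\leq\Lambda_k(F').
\end{equation}
Indeed, by (I3) each $v\notin\Lambda_k(F')$ lies outside
$\Lambda_k(F'+H')$ for some cofinite $H'$. So it suffices to choose $H'$
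such that the left hand side has minimal dimension.

For $Y'\leq H'_0$ we put
\[
 L_n(Y'):=\Lambda_n\bigl(F'_0+(V'_n\cap H'_0)+Y'\bigr),
\]
and we abbreviate $L_n(K'q')$ to $L_n(q')$. Again $L_n(Y')$ contains $V_n$,
increases with $n$ and $Y'$, and is small if $Y'$ is small. The next result
shows that single vectors of $A'$ carry information about $A$.

\begin{prop}\label{prop:point}
For each $A\in\cR$ there is an $n$ with the following property: For every
$m$ there is a subspace $A'_m\leq A'\cap H'_0$ of finite codimension in $A'$
such that
\[
 L_n(q')\cap A\not\leq V_m\quad\mbox{for all }q'\in A'_m\setminus\{0\}.
\]
The property is inherited by all larger $n$.
\end{prop}

\begin{proof}
By (\ref{eq:reg}) it suffices to find $n$ and a cofinite $H'\leq H'_0$ such
that $L_n(q')\cap A\not\leq L_n(0)$ for all non-zero $q'\in A'\cap H'$.
Assume that this is impossible. We define $F'_s=F'_{s-1}\oplus K'q'_s$ for
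$s\geq1$ as follows. Choose $n\geq s$ with $F'_{s-1}\leq V'_n$, and $m$ with
$L_n(0)\leq V_m$. Choose a cofinite $H'\leq H'_0$ with $H'\cap F'_{s-1}=0$
which satisfies (\ref{eq:reg}) for $F'=F'_{s-1}$ and all $k\leq s$. By
assumption there is a non-zero $q'_s\in A'\cap H'$ with
$L_n(q'_s)\cap A\leq V_m$. Since $\Lambda_k(F'_s)\leq L_n(q'_s)$, we get
\[
 \Lambda_k(F'_s)\cap A=\Lambda_k(F'_{s-1})\cap A\quad\mbox{for }k\leq s.
\]
Put $Y':=\bigcup_sF'_s$. Then $\Lambda_k(Y')\cap A$ is small for every $k$.
Take $X\in\cR$ with $X'\prec Y'$. By Proposition \ref{prop:approx},
$X\cap A$ is small. But $X'\prec A'$, so this contradicts Lemma
\ref{lem:order}.
\end{proof}

In the next two proofs $\Lambda_k$ and $L_n$ belong to the ideal $\cM$.

\begin{lem}\label{lem:mono}
For all $A,B\in\cR$, $A'\prec B'$ implies $A\prec B$.
\end{lem}

\begin{proof}
Fix $B\in\cR$. For $s\geq1$ choose $x_s\in B\setminus\Lambda_s(F'_{s-1})$
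and, by (\ref{eq:reg}), a cofinite $H'_s\leq H'_{s-1}$ with
$x_s\notin\Lambda_s(F'_{s-1}+H'_s)$. Obtain $F'_s$ from $F'_{s-1}$ by adding
a new vector of $B'\cap H'_s$. Then $Y':=\bigcup_sF'_s$ satisfies
$x_s\notin\Lambda_s(Y')$ for all $s$. Take $X\in\cR$ with $X'\prec Y'$, so
that $X'\prec B'$. If $B\prec X$, then Proposition \ref{prop:approx} gives
$B\leq X+V_s\leq\Lambda_s(Y')$ for large $s$, which is false. This rules out
the second case of Lemma \ref{lem:order}.
\end{proof}

\para
Condition (I3) provides just one cofinite subspace. In Section
\ref{se:linear} we shall need an ideal for which every complement of some
$V'_m$ will do. Let us say that a sequence $(F'_i)$ of small subspaces
\emph{escapes} $D'\leq V'$ if, for each $j$, we have $F'_i\cap(D'+V'_j)=0$
for all large $i$. It is \emph{escaping} if it escapes $0$.

\begin{lem}\label{lem:escape}
Given $C\in\cG$ and countably many escaping sequences, there is a
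$D\in\cR$ with $D\dis C$ such that each of the sequences has a subsequence
which escapes $D'$.
\end{lem}

\begin{proof}
We build $D$ in steps. At each stage we have a number $m$ and a subspace
$W\leq V_m$ with $W\cap C=0$, which is going to be $D\cap V_m$. To ensure
$D+C=V$ we treat every $e_j$: if $e_j\notin W+C$, we add to $W$ a vector of
$e_j+C$ outside $V_m$, and we increase $m$.

In between we treat every triple consisting of a given sequence $(F'_i)$
and numbers $n,t$. By (\ref{eq:reg}), choose a cofinite $H'\leq H'_0$ with
$L_n(H')\cap V_m\leq L_n(0)$. Choose $\dim(V'/H')+t$ indices $i\geq t$ such
that the sum $Q'$ of the corresponding $F'_i$ is direct. Keep $W$ and
increase $m$ until $L_n(Q'\cap H')\leq V_m$. This guarantees
\begin{equation}\label{eq:gap}
 L_n(Q'\cap H')\cap D\leq L_n(0).
\end{equation}

Now complete $D$ to an element of $\cR$, and let $n$ be given by
Proposition \ref{prop:point}. There is a subspace $D'_*$ of finite
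codimension in $D'$ such that (\ref{eq:gap}), for this $n$, implies
$Q'\cap H'\cap D'_*=0$. Therefore
\[
 \dim\bigl(Q'\cap(D'+V'_j)\bigr)\leq\dim(V'/H')+\dim\bigl((D'+V'_j)/D'_*\bigr).
\]
For fixed $j$ and large $t$ this is less than the number of summands of
$Q'$. So one of them meets $D'+V'_j$ trivially. As this happens for every
$j$ with arbitrarily large indices, the required subsequence exists.
\end{proof}

\begin{prop}\label{prop:N}
Let $\cN$ be the $\sigma$-ideal generated by the sets
\[
 \{T\in\cR\mid C\preceq T\}\quad\mbox{and}\quad
 \{T\in\cR\mid F'_i\not\leq T'\mbox{ for all }i\},
\]
where $C\in\cG$ and $(F'_i)$ is escaping. Then $\cN$ is admissible.
Moreover, for each $\cA\notin\cN$ there is an $m$ such that
$\cA[F']\notin\cN$ for all small $F'$ with $F'\cap V'_m=0$.
\end{prop}

\begin{proof}
If there is no such $m$, then there is an escaping sequence $(F'_i)$ with
$\cA[F'_i]\in\cN$ for all $i$. These sets and one generator cover $\cA$, so
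$\cA\in\cN$. This proves the last assertion and (I3).

Let $C\in\cR$. If $T'\cap C'\leq V'_j$, then $T'$ contains no member of a
fixed escaping sequence of points of $C'$ outside $V'_j$. So
$\dim(T'\cap C')=\infty$ for almost all $T$. For these $T$, Lemma
\ref{lem:mono} gives $\dim(T\cap C)=\infty$. This proves (I2).

For (I1), let $C_1,C_2,\ldots\in\cG$ and escaping sequences numbered
$1,2,\ldots$ be given. Using Lemma \ref{lem:escape} repeatedly, we find
$D_j\in\cR$ with $D_j\dis C_j$ and thin out the sequences so that the $s$-th
one escapes $D'_1,\ldots,D'_s$. Starting from zero, we enlarge small
subspaces $F',E'_1,E'_2,\ldots$, keeping $(F'+D'_j)\cap E'_j=0$. In step
$s$ we first enlarge each of $E'_1,\ldots,E'_s$ by one dimension. Then we
add to $F'$ a member of the $s$-th sequence which meets all
$F'+D'_j+E'_j$, $j\leq s$, trivially. After that we add to $F'$ one more
vector outside all $F'+D'_j+E'_j$, $j\leq s$.

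The union $T'$ of the subspaces $F'$ is not small, it contains a member of
each sequence, and no $T'+D'_j$ is cofinite. So it belongs to some
$T\in\cR$. By Lemma \ref{lem:mono}, no $T+D_j$ is cofinite, whence
$C_j\not\preceq T$. Thus $T$ lies in none of the given generators.
\end{proof}

\section{Construction of a semilinear map}\label{se:linear}

In this section $H'_0$ and $L_n$ belong to the ideal $\cN$.

\begin{lem}\label{lem:all}
There is an $n_0$ such that each $z\in V$ lies in $L_{n_0}(p'(z))$ for some
vector $p'(z)\in H'_0$.
\end{lem}

\begin{proof}
Otherwise there is, for every $n$, a vector $z_n$ which lies in no
$L_n(q')$, $q'\in H'_0$. In particular $z_n\notin V_n$. Choose
$n_1<n_2<\cdots$ with $z_{n_i}\in V_{n_{i+1}-1}$. The $z_{n_i}$ span an
element $A\in\cG$. By Proposition \ref{prop:point} there are $j$ and $q'$
such that $L_{n_j}(q')$ contains a vector $x\in A\setminus V_{n_j}$. The
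last $z_{n_r}$ occurring in $x$ has $r\geq j$. So
$z_{n_r}\in Kx+V_{n_r}\leq L_{n_r}(q')$, a contradiction.
\end{proof}

We choose $p'(z)$ so that it depends only on $Kz$. The following
cancellation argument shows that there is essentially only one choice.

\begin{lem}\label{lem:cancel}
For each $n\geq n_0$ there are $m\geq n$ and a small $N\leq V$ such that
the following holds for all $z\notin N$: We have $p'(z)\notin V'_m$ and, for
small $F'\leq H'_0$ with $F'\cap V'_m\leq V'_n$,
\[
 z\in L_n(F')\quad\Rightarrow\quad p'(z)\in F'+V'_m.
\]
\end{lem}

\begin{proof}
Choose $e\in V\setminus L_n(0)$. Proposition \ref{prop:N} gives $m\geq n$
such that $e\notin L_n(F')$ for all small $F'\leq H'_0$ with
$F'\cap V'_m=0$. By the definition of $L_n$, this remains true if merely
$F'\cap V'_m\leq V'_n$. Put $N:=L_m(0)+Ke$ and let $z\notin N$. Then neither
$p'(z)$ nor $r':=p'(z+e)$ lies in $V'_m$.

Let $F'\cap V'_m\leq V'_n$ and $z\in L_n(F')$. Then
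$e=(z+e)-z\in L_n(F'+K'r')$. So $(F'+K'r')\cap V'_m\not\leq V'_n$, whence
$r'\in F'+V'_m$. The special case $F'=K'p'(z)$ shows that $r'$ and $p'(z)$
span the same point modulo $V'_m$. The assertion follows.
\end{proof}

\begin{thm}\label{thm:almost}
There is a map $l:V\to V'$, semilinear with respect to an isomorphism
$K\to K'$, with small kernel and cofinite image, such that
$A'\approx l(A)$ for all $A\in\cR$.
\end{thm}

\begin{proof}
(i) Lemma \ref{lem:cancel} gives $m_1,N_1$ for $n=n_0$, and then $m_2,N_2$
for $n=m_1$. Put $N:=N_1+N_2$ and write $V=N\oplus U$. Let $z,z_1,z_2$ be
non-zero vectors of $U$ with $z\in\langle z_1,z_2\rangle$, and put
$F':=\langle p'(z_1),p'(z_2)\rangle$. Then
$z\in L_{n_0}(F')\leq L_{m_1}(F')$. Since $\dim(F'\cap V'_{m_2})\leq1$, we
have $F'\cap V'_{m_1}=0$ or $F'\cap V'_{m_2}\leq V'_{m_1}$. In both cases
$p'(z)\in F'+V'_{m_2}$.

The vectors $p'(z)$, $z\in U\setminus\{0\}$, do not all lie in one $V'_j$,
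because $U\not\leq L_j(0)$. So \ref{para:ftpg} applies to $U$ and
$V'/V'_{m_2}$. We identify this quotient with a complement of $V'_{m_2}$ and
extend the resulting map by zero on $N$. This gives a homomorphism
$\sigma:K\to K'$ and a $\sigma$-semilinear map $l:V\to V'$ with kernel $N$
such that
\[
 K'l(z)+V'_{m_2}=K'p'(z)+V'_{m_2}\quad\mbox{for all }z\in U\setminus\{0\}.
\]

(ii) We claim that for each $A\in\cR$ there are an $m$ and a subspace
$A'_*$ of finite codimension in $A'$ with
\begin{equation}\label{eq:cover}
 A'_*\subset\bigcup_{x\in A}\bigl(K'l(x)+V'_m\bigr).
\end{equation}
Take $n\geq m_2$ as in Proposition \ref{prop:point} with $N\leq V_n$. Let
$m$ and $N_3$ be given by Lemma \ref{lem:cancel} for this $n$. We can choose
$A'_*\leq H'_0$ with $A'_*\cap V'_m=0$ such that, for every non-zero
$q'\in A'_*$, there is an $x\in L_n(q')\cap A$ outside $N+N_3$. The
$U$-component $z$ of $x$ lies in $L_n(q')\setminus N_3$. By Lemma
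\ref{lem:cancel}, $q'\in K'p'(z)+V'_m=K'l(x)+V'_m$.

(iii) Next we show that $\sigma$ is onto. Choose $a_1,a_2,\ldots\in U$ with
linearly independent images under $l$ which span an element $A\in\cG$, and
apply (ii). For large $r$ the vectors $l(a_i)$, $i>r$, are independent
modulo $M':=V'_m+\langle l(a_1),\ldots,l(a_r)\rangle$. Take a
two-dimensional $Q'\leq A'_*$ with $Q'\cap M'=0$. By (\ref{eq:cover}), each
vector of $Q'$ has the form $\mu\sum_{i>r}\sigma(\alpha_i)l(a_i)$ modulo
$M'$. Some two of these coordinates map $Q'$ bijectively onto $K'^2$. So
every pair $(1,\nu)$, $\nu\in K'$, has the form
$(\mu\sigma(\alpha),\mu\sigma(\beta))$, whence $\nu=\sigma(\alpha^{-1}\beta)$.

(iv) Now (\ref{eq:cover}) gives $A'\preceq l(A)$ for all $A\in\cR$. Let
$Z\dis A$. Then $V'=A'\oplus Z'\preceq l(V)$, so $l(V)$ is cofinite. As
$l(A)\cap l(Z)$ is small, so is $l(A)\cap Z'$. This excludes
$A'\prec l(A)$.
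\end{proof}

\section{Surjective homomorphisms of distant graphs}\label{se:main}

The error in Theorem \ref{thm:almost} depends on $A$. We first confine all
errors to one small subspace.

\begin{prop}\label{prop:uniform}
There are a semilinear bijection $h:V'\to V$ and a small $M\leq V$ such
that all $T\in\cR$ satisfy
\[
 h(T')\approx T,\qquad [h(T'):T]=0,\qquad T\leq h(T')+M.
\]
\end{prop}

\begin{proof}
Write $V=N\oplus U$ with $N=\ker l$. We use $l$ to identify $K$ with $K'$
and $U$ with $l(U)$. Then $V'=U\oplus N'$ with $N'$ small, and both spaces
lie in $\Omega:=N\oplus U\oplus N'$. Here $T'\approx T$ for all $T\in\cR$.

(i) If $T\dis Z$, then $[T':T]+[Z':Z]=[V':V]$. Every $T$ is one of three
pairwise complementary subspaces. So $\iota:=[T':T]=\frac12[V':V]$ does not
depend on $T$.

(ii) Let $W\leq V$ and $M\leq\Omega$ be small, $N+N'\leq M$, $W\cap M=0$,
and let $\cS\subset\cG$ be finite. We call $(W,M,\cS)$ a \emph{chart} if
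\[
 Z'\leq Z+M
\]
for all $Z\in\cR$ with $W\leq Z$ and $Z\cap M=0$ which are incomparable
with the elements of $\cS$. We claim that there are a chart and an
$S\in\cR$ with
\begin{equation}\label{eq:S}
 W\cap S=0\quad\mbox{and}\quad M\cap V'\leq S'.
\end{equation}

Assume the contrary. Starting with $F'=0$, we enlarge a small $F'\leq V'$
and a finite list of pairwise incomparable elements $Z\in\cR$. Each listed
$Z$ comes with a small $\Omega_Z\geq N+N'$, and $(F'+\Omega_Z)\cap Z$ will
not change once $Z$ is listed. Call a vector \emph{free} for $Z$ if it lies
outside $F'+\Omega_Z+Z+Z'$; this subspace is $\approx Z$. Adding such a
vector to $F'$ changes neither $(F'+\Omega_Z)\cap Z$ nor
$(F'+\Omega_Z+Z)\cap Z'$. We carry out all tasks of the following two kinds.

A task of the first kind consists of a listed $Z$ and a vector $e$ from a
fixed basis of $U$. If $e\notin F'+\Omega_Z+Z$, add to $F'$ a vector of
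$e+(Z\cap U)$ which is free for all other listed elements.

A task of the second kind consists of an $n$ with $N\leq V_n$ and a subset
$\{b_1,\ldots,b_k\}$ of $\{e_1,\ldots,e_n\}$. Put $M:=F'+V_n+N'$, with the
present $F'$, and choose $S\in\cR$ with $M\cap V'\leq S'$. Add to $F'$, one
at a time, vectors $p_1,\ldots,p_k\in U$ which are free for all listed
elements and independent modulo $M+S$. For $\eps\in\{0,1\}^k$ put
\[
 W_\eps:=\langle p_1+\eps_1b_1,\ldots,p_k+\eps_kb_k\rangle.
\]
Then $W_\eps\cap(M+S)=0$, so no $(W_\eps,M,\cS)$ is a chart. Hence we can
append to the list, one at a time, elements $Z_\eps$ with
\[
 W_\eps\leq Z_\eps,\qquad Z_\eps\cap M=0,\qquad Z'_\eps\not\leq Z_\eps+M.
\]
Put $\Omega_{Z_\eps}:=V_n+N'$. At this moment $F'+\Omega_{Z_\eps}=M+W_\eps$,
which meets $Z_\eps$ in $W_\eps$. Now, for each $\eps$ in turn, choose
$w\in Z'_\eps\setminus(Z_\eps+M)$ and add to $F'$ a vector of
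$w+(Z_\eps\cap Z'_\eps)$ which is free for all other listed elements. The
vectors added for the preceding values of $\eps$ were free for $Z_\eps$. So
the new vector lies outside $F'+\Omega_{Z_\eps}+Z_\eps$, as is required to
keep the intersection $W_\eps$.

Let $T'$ be the union of the subspaces $F'$. For all listed $Z_\eps$ we have
\begin{equation}\label{eq:dom}
 T'+\Omega_{Z_\eps}+Z_\eps=\Omega,\qquad
 (T'+\Omega_{Z_\eps})\cap Z_\eps=W_\eps,\qquad T'\cap Z'_\eps\neq0.
\end{equation}
In particular $T'\in\cG'$, so it belongs to some $T\in\cR$. Choose $n$ with
$N\leq V_n$ and $T+V_n+N'=T'+V_n+N'$. Choose $b_1,\ldots,b_k$ among
$e_1,\ldots,e_n$ which form a basis of $B:=T+V_n$ modulo $T$, and consider
the corresponding task. By (\ref{eq:dom}), $B+Z_\eps=V$ and
$B\cap Z_\eps=W_\eps$. In any basis of $B/T$ which contains $b_j$, this vector
can be replaced by $p_j$ or by $p_j+b_j$. Doing so for $j=1,\ldots,k$ gives
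an $\eps$ with $B=T\oplus W_\eps$. Hence $T\dis Z_\eps$. This contradicts
$T'\cap Z'_\eps\neq0$ and proves the claim.

(iii) Let $(W,M,\cS)$ be a chart and $M_1:=M+W$. We show for all $T\in\cR$
that
\begin{equation}\label{eq:boot}
 T\cap W=0\quad\Rightarrow\quad T\leq T'+M_1.
\end{equation}
Write $T'+M_1=Q\oplus N'$ with $Q\leq V$, and put $T_1:=T\cap Q$. Then $T_1$
has infinite dimension and finite codimension in $Q$. So it has a complement
$W_1\geq W$ in $Q$ with $W_1\cap M=0$. Note that $W_1\cap T=0$. By Lemma
\ref{lem:comp} (b) there is a $Z\dis T$ with $W_1\leq Z$ to which the chart
applies. Then
\[
 \Omega=T'+Z'+N\leq T'+M_1+Z=T_1+Z+N'.
\]
Therefore $V=T_1+Z$, whence $T_1=T$, as required.

(iv) Take a chart with (\ref{eq:S}). By Lemma \ref{lem:comp} (b) it applies
to some $Z\dis S$. Then $Z'\cap M=0$, so $Z'\oplus M\leq Z\oplus M$ and
$\iota\leq0$. On the other hand, if $T\cap M_1=0$, then (\ref{eq:boot}) gives
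\[
 0\leq[T'+M_1:T+M_1]=\iota-\dim(T'\cap M_1).
\]
Thus $\iota=0$ and $T'+M_1=T+M_1$. So $(0,M_1,\emptyset)$ is a chart, and
(iii) yields $T\leq T'+M_1$ for \emph{all} $T\in\cR$.

By (i), $\dim N=\dim N'$. Consider a linear map $\Omega\to V$ which fixes
$V$ and takes $N'$ onto $N$. Its restriction $h$ to $V'$ and the image of
$M_1$ have the required properties; the index is zero by the argument
in (i).
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ and $V'$ be vector spaces of dimension $\aleph_0$ over arbitrary
division rings. If $\cR\subset\cG\times\cG'$ projects onto both factors and
satisfies \textup{(\ref{eq:corr})}, then there is a semilinear bijection
$f:V\to V'$ with
\[
 \cR=\{(X,f(X))\mid X\in\cG\}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:uniform} we may assume that $V=V'$ and that
$[T':T]=0$ and $T\leq T'+M$ for all $T\in\cR$, where $M\neq0$ is small. If
$Z\in\cR$ and $Z\cap M=0$, it follows that $Z\oplus M=Z'\oplus M$. So there
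is a linear bijection
\[
 \gamma_Z:Z\to Z'\quad\mbox{with}\quad\gamma_Z(z)-z\in M.
\]
For small $P\geq M$ and finite $\cS\subset\cG$, call $Z\in\cR$
\emph{general} for $(P,\cS)$ if $Z\cap P=0$ and $Z$ is incomparable with the
elements of $\cS$.

(i) Let $M_1$ be a hyperplane of $M$. We claim that there are $(P,\cS)$ and
$w\in M$ such that
\begin{equation}\label{eq:neq}
 \gamma_{Z_1}(z)-\gamma_{Z_2}(z+w)\notin M_1
\end{equation}
whenever $Z_1,Z_2$ are general and incomparable, $z\in Z_1$, $z+w\in Z_2$,
and $z$ lies outside $P$ and outside all $P+S$, $S\in\cS$.

Assume the contrary. Let $w_1,\ldots,w_d$ be a basis of $M$, and start with
$(P,\cS)=(M,\emptyset)$. For $j=1,\ldots,d$ choose $Z_{j1},Z_{j2},z_j$ which
violate (\ref{eq:neq}) for $w=w_j$; then add $z_j$ to $P$ and put
$Z_{j1},Z_{j2}$ into $\cS$. In the end
$P=M\oplus\langle z_1,\ldots,z_d\rangle$, and $P$ meets $Z_{j1}$ in $Kz_j$ and
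$Z_{j2}$ in $K(z_j+w_j)$. By Lemma \ref{lem:comp} (a) there is a $B\in\cG$,
$B\geq P$, which has the same intersections with these $2d$ subspaces and
spans $V$ together with each of them. Extend $z_1,\ldots,z_d$ to a basis
$z_1,z_2,\ldots$ of a complement of $M$ in $B$. For $j>d$ choose
$Z_{j1}\in\cR$ with $B+Z_{j1}=V$ and $B\cap Z_{j1}=Kz_j$.

The subspace $T'$ spanned by $M_1$ and all $\gamma_{Z_{j1}}(z_j)$ is a
hyperplane of $B$, with $T'+M=B$. It also contains
$\gamma_{Z_{j2}}(z_j+w_j)$ for $j\leq d$. Complete it to $T\in\cR$. Then $T$,
too, is a hyperplane of $B$. Each of the chosen elements $Z$ has
$Z'\cap T'\neq0$. So $Z$ is not a complement of $T$, which means that
$Z\cap B\leq T$. Thus $T$ contains all $z_j$ and all $w_j$. This gives the
contradiction $T=B$.

(ii) With $(P,\cS)$ and $w$ from (i), let $Z_1,Z_3$ be general and
$0\neq y\in Z_1\cap Z_3$. Choose $z_1\in Z_1$ and $z_3\in Z_3$ outside all
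$P+Ky+S$, $S\in\cS$, such that $y,z_1,z_3$ are independent modulo $P$. By
Lemma \ref{lem:comp} (b) there is a general $Z_2$, incomparable with $Z_1$
and $Z_3$, which contains $y$, $z_1+w$, and $z_3+w$. For $i=1,3$ we apply
(\ref{eq:neq}) to $Z_i$, $Z_2$, and $z_i+\alpha y$. It says that
\[
 \bigl(\gamma_{Z_i}(z_i)-\gamma_{Z_2}(z_i+w)\bigr)
 +\alpha\bigl(\gamma_{Z_i}(y)-\gamma_{Z_2}(y)\bigr)\notin M_1
 \quad\mbox{for all }\alpha\in K.
\]
Both brackets lie in $M$, so the second one lies in $M_1$. Hence
$\gamma_{Z_1}(y)-\gamma_{Z_3}(y)\in M_1$.

(iii) We use this for finitely many hyperplanes $M_1$ with intersection $0$,
and we pass to the sum of the subspaces $P$ and the union of the sets $\cS$.
For the resulting $(P,\cS)$ the maps $\gamma_Z$, $Z$ general, agree wherever
they are both defined. Every small subspace which meets $P$ trivially lies
in a general $Z$. So we obtain a map $\gamma$ on $(V\setminus P)\cup\{0\}$
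which is linear on each such subspace.

Write $V=P\oplus U$. For $b\in P$ the vector
$\beta(b):=\gamma(u+b)-\gamma(u)$ does not depend on $u\in U\setminus\{0\}$:
for independent $u_1,u_2\in U$, use linearity on
$\langle u_1+b,u_2+b\rangle$ and on $\langle u_1,u_2\rangle$. Linearity on
$\langle u_1+b_1,u_2+b_2\rangle$ shows that $\beta$ is linear. So
$f(b+u):=\beta(b)+\gamma(u)$ defines a linear map $f:V\to V$ with $f(Z)=Z'$
for all general $Z$. There are two complementary general elements, and $f$
maps them bijectively onto complementary subspaces. Hence $f$ is bijective.

(iv) Let $T\in\cR$ be arbitrary. Each $x\notin T\cup P$ lies in a general
$Z\dis T$, so $f(x)\notin T'$. Thus the infinite-dimensional subspace
$f^{-1}(T')$ is contained in $T\cup P$, and therefore in $T$. If $Z\dis T$ is
general, then $f^{-1}(T')$ is a complement of $Z$ as well. So $T'=f(T)$.
\end{proof}

\begin{cor}\label{cor:main}
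Let $\dim V=\dim V'=\aleph_0$. For a surjection $\phi:\cG\to\cG'$ the
following are equivalent:
\begin{enumerate}
\item $X\dis Y$ implies $\phi(X)\dis\phi(Y)$.
\item $\phi(X)\dis\phi(Y)$ implies $X\dis Y$.
\item $\phi$ is induced by a semilinear bijection $V\to V'$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (c) implies (a) and (b). Under (a), apply Theorem \ref{thm:main} to
the pairs $(X,\phi(X))$. Under (b), apply it to the pairs $(\phi(X),X)$, with
the roles of $V$ and $V'$ interchanged.
\end{proof}

\begin{exa}
Surjectivity cannot be omitted: with $V'=V\times V$, the map
$X\mapsto X\times X$ satisfies (a) and (b), but not (c).

Nor does the theorem hold in a finite dimension $2m>0$. Let $p$ be a prime,
and assign to each $m$-dimensional $X\leq\mathbb Q^{2m}$ the image of
$X\cap\mathbb Z^{2m}$ in $\mathbb F_p^{2m}$. This is a surjection
$\cG\to\cG'$ which is not injective. It satisfies (b), because an integer
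determinant which is non-zero modulo $p$ is non-zero.
\end{exa}

We do not know whether Corollary \ref{cor:main} is true in uncountable
dimension. One obstacle lies in Proposition \ref{prop:approx}: the iteration
at the end of its proof would have to pass limit ordinals, and a decreasing
sequence of non-null sets may have a null intersection.

\end{document}
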